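\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand\E{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\Po{\mathrm{Po}}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\cT{\mathcal{T}}
\newcommand\cL{\mathcal{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\br[1]{\langle#1\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title{The Order of the Noisy Giant of Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Give the vertices of the random hypergraph $H_d(n,p)$, $p=c/\binom{n-1}{d-1}$, hidden signs, and let every edge report the product of its signs through a noisy channel.
We study the accuracy with which the signs can be recovered.
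For $d=2$ and no noise, this is the order of the giant component.
We prove central and local limit theorems for the accuracy, centered at the belief propagation prediction.
They hold at every noise level, for every supercritical $c$ if $d=2$ and for almost every supercritical $c$ if $d\ge3$.
\end{abstract}

\section{Introduction and Results}

Let $V=\{1,\dots,n\}$, fix $d\ge2$, $c>0$ and $0<\lambda<1$, and put $p=c/\binom{n-1}{d-1}$.
Choose $\sigma^*\in\{\pm1\}^V$ uniformly, and write $\sigma_e=\prod_{v\in e}\sigma_v$.
Each edge $e$ of the random $d$-uniform hypergraph $H_d(n,p)$ independently receives a \emph{label} $\theta$, which equals $\lambda\sigma_e^*$ with probability $(1+\lambda)/2$ and $-\lambda\sigma^*_e$ otherwise.
We call $\lambda$ the \emph{reliability} of the edge.
Given the labeled hypergraph $H$, the law of $\sigma^*$ is
$$\mu(\sigma)=\frac1{2^nZ}\prod_{(e,\theta)\in H}(1+\theta\sigma_e),$$
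where $Z$ normalizes.
This model is known as noisy XORSAT, as a low-density generator matrix code, as the diluted spin glass on the Nishimori line, and for $d=2$ as the censored block model.

If $d$ is even, then $\sigma^*$ and $-\sigma^*$ cannot be told apart.
We therefore measure the accuracy at a vertex $v$, and in total, by
$$m_v=\E_{\sigma\sim\mu}\Big[\sigma_v\sigma_v^*\ \Big|\ \sum_u\sigma_u\sigma_u^*>0\Big],\qquad\cN=\sum_vm_v.$$

\subsubsection{The giant in the presence of noise.}
Suppose for a moment that $d=2$, $c>1$ and $\lambda=1$.
Then $\mu$ flips the components of $H$ independently.
Hence, up to a negligible error, $m_v$ is the indicator of the giant component and $\cN$ is its order.
For $\lambda<1$ there is no such description: labels contradict each other, and $m_v$ depends on the whole component of $v$.

There is still a phase transition.
The limit $\Phi(c)=\lim n^{-1}\E\ln Z$ exists and is given by a variational formula~\cite{CKPZ}.
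The function $\Phi$ is convex, vanishes up to a threshold $c_*<\infty$, and is positive beyond it.
For $d=2$ one has $c_*=\lambda^{-2}$.
The equation for the survival probability of a branching process is replaced by the \emph{belief propagation} equation $\pi=\cT\pi$.
Here, for a probability measure $\nu$ on $[-1,1]$, $\cT\nu$ is the law of
\begin{equation}\label{eqBP}
\tanh\sum_{i=1}^{\Po(c)}\artanh(\theta_i\,y_{i,1}\cdots y_{i,d-1}),
\end{equation}
where $\theta_i=\pm\lambda$ with probability $(1\pm\lambda)/2$, the $y_{i,j}$ have law $\nu$, and all variables are independent.
We write $\nu(\ph)=\int\ph\,d\nu$, and call $\nu$ \emph{symmetric} if $\nu((1-x)f(x))=0$ for all bounded odd $f$.

\subsubsection{Central and local limit theorems.}
Call $c$ \emph{regular} if $c>c_*$ and the right derivative of $\Phi$ is differentiable at $c$.
By Lebesgue's theorem, almost every $c>c_*$ is regular.
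Our main result shows that belief propagation is then correct up to a Gaussian error of order $\sqrt n$.

\begin{theorem}\label{ThmCLT}
Let $d\ge2$ and $0<\lambda<1$.
Suppose that $c$ is regular, or that $d=2$ and $c>\lambda^{-2}$.
Then $\cT$ has a symmetric fixed point $\pi\ne\delta_0$ with the following property.
For every non-constant polynomial $\ph$ there is $s_\ph>0$ such that
$$\frac{\sum_v\ph(m_v)-n\pi(\ph)}{s_\ph\sqrt n}$$
converges in distribution to a standard normal variable.
\end{theorem}

The choice $\ph(x)=x$ gives $\cN$, and $\ph(x)=(1-x)^2$ gives the squared error of the optimal estimator.
For $d=2$, the measure $\pi$ is the only symmetric fixed point other than $\delta_0$~\cite{YP}, and Theorem~\ref{ThmCLT} extends Stepanov's central limit theorem~\cite{Ste} from $\lambda=1$ to all noise levels.

To obtain an integer, guess each sign independently according to its marginal, so that the guess at $v$ is right with probability $(1+m_v)/2$.
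Up to a global flip and a negligible error, this can be done knowing only $H$ (see Section~\ref{SecPure}).
Let $K$ be the number of correct guesses.

\begin{theorem}\label{ThmLLT}
Under the assumptions of Theorem~\ref{ThmCLT}, let $q=\pi(x)$ and $\tau^2=(s_x^2+1-q)n/4$, and let $g$ be the standard normal density.
Then, uniformly over all integers $k$,
$$\pr[K=k]=\frac1\tau\,g\Big(\frac{k-(1+q)n/2}{\tau}\Big)+o(n^{-1/2}).$$
\end{theorem}

\subsubsection{Related work.}
Behrisch, Coja-Oghlan and Kang~\cite{BCK} proved central and local limit theorems for the giant component of $H_d(n,p)$, and asked to which other problems such methods apply.
Limit theorems have since been found for barely supercritical hypergraphs~\cite{BR}, for the $k$-core~\cite{CCKS,JL} and for the giant strong component~\cite{PP}.
Each of these objects can be found by an exploration or peeling process.

With noise, the known results for the supercritical phase concern the leading order.
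Abbe and Montanari~\cite{AM} showed that $\Phi$ exists for even $d$, and Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ} determined it for all $d$.
Yu and Polyanskiy~\cite{YP} proved uniqueness of the fixed point for $d=2$.
Barbier and Panchenko~\cite{BP} proved concentration of the moments of the marginals in general inference problems, after a small perturbation.

Gaussian fluctuations of overlaps are classical for spin glasses at high temperature~\cite{GT,Tal}.
The closest low temperature result that we know of is the central limit theorem for the free energy of the ferromagnet on a sparse random graph~\cite{CKRZZ}, which uses positive correlations.
These are not available here.
Moreover, one edge changes $\ln Z$ by $O(1)$, whereas its effect on $\cN$ has no such bound.
We know of no earlier limit law for the order parameter of a frustrated sparse model in its ordered phase.

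\subsubsection{Techniques and outline.}
Let $H-v$ arise from $H$ by deleting the edges at $v$.
We study the \emph{cavity sums}
$$X(\ph)=\sum_v\big(\ph(m_v)-\E[\ph(m_v)\mid H-v]\big).$$
In the noiseless graph case $X(x)$ is close to $\cN-n(1-e^{-c\cN/n})$, so a limit theorem for $X(x)$ can be inverted to give one for $\cN$.
The advantage of $X$ is that its variance is controlled by the sum of the \emph{squared} correlations between signs.

With noise, $X$ measures by how much the empirical law of the $m_v$ fails to be a fixed point of $\cT$, and we must invert a linear equation in infinitely many unknowns.
In symmetric directions we deduce stability from $\Phi''(c)<\infty$.
In the remaining directions we have no contraction estimate.
Instead we show that a zero mode would force some cavity sum to be degenerate, rule this out, and apply the Fredholm alternative.

Several ingredients are borrowed.
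Closing a cavity equation for fluctuations is Talagrand's method~\cite{Tal}.
Derivatives of the entropy were used to bound correlations by Montanari~\cite{Mon}.
Lemma~\ref{LemPredict} uses online-to-batch conversion~\cite{CCG}, Lemma~\ref{LemStein} is a Poisson analogue of the second order Stein identity~\cite{BZ}, and Section~\ref{SecNormal} uses endogeny~\cite{AB}.

Section~\ref{SecPre} collects tools.
Section~\ref{SecMain} derives the theorems from four propositions, which are proved in Sections~\ref{SecConc}--\ref{SecNormal}.

\section{Preliminaries}\label{SecPre}

Until the end of the proof of Theorem~\ref{ThmCLT}, we let $H$ consist of $\Po(cn/d)$ edges $\omega=(e,\theta)$, independent given $\sigma^*$, with $e$ a uniformly random $d$-set.
Constants $C$ may change from line to line.
They may depend on $d,\lambda,c$ and a fixed test function, but never on the depth $R$ used below.
An event is \emph{overwhelming} if it fails with probability $e^{-\Omega(n)}$.
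We write $A\approx A'$ if $|A-A'|\le\eta$ is overwhelming for each $\eta>0$.
Uniform averages are denoted by $\avg$.
For a signed measure $\nu$ on $[-1,1]$ let
$$\|\nu\|=\sup\{|\nu(\ph)|:|\ph|,|\ph'|,|\ph''|\le1\}.$$

Replacing $\sigma_v$ by $\sigma_v\sigma_v^*$ and $\theta$ by $\theta\sigma^*_e$, we may assume that $\sigma^*\equiv1$.
We use this \emph{gauge} unless we say otherwise.
Let $\br\cdot$ be the average under $\mu(\,\cdot\mid\sum_v\sigma_v>0)$, so that $m_v=\br{\sigma_v}$, and let $\pi_n$ be the empirical law of the $m_v$.
Put
$$\delta_v=\sigma_v-m_v,\qquad\delta_S=\prod_{v\in S}\delta_v,\qquad Q_{uv}=\br{\delta_u\delta_v},\qquad\rho=\frac1n\sum_v\delta_v^1\delta_v^2,$$
where the superscripts refer to two independent samples.
For any function $F$ of $\sigma$,
\begin{equation}\label{eqRep}
\avg_{v_1,\dots,v_t}\br{F\delta_{v_1}\cdots\delta_{v_t}}^2=\br{F(\sigma^1)F(\sigma^2)\rho^t}.
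\end{equation}
Restricting the average to distinct vertices increases it by a factor of at most $e^t$.
We set
$$\chi=\sum_u\E Q_{1u}^2=n\E\br{\rho^2}=n^{-1}\E\tr Q^2.$$
Adding an edge $(e,\theta)$ changes $\br F$ by
\begin{equation}\label{eqAdd}
\theta\,\frac{\br{F\sigma_e}-\br F\br{\sigma_e}}{1+\theta\br{\sigma_e}},
\end{equation}
and the same formula holds for averages under $\mu$.

In the gauge, $H$ is a Poisson process; we denote its intensity by $d\omega$.
Let $D_\omega f=f(H+\omega)-f(H)$ and $\cE(f)=\E\int(D_\omega f)^2d\omega$.
We use the Mecke formula, the Poincar\'e inequality $\mathrm{Var}f\le\cE(f)$, and the bound
\begin{equation}\label{eqSk}
\E\Big(\sum_{\omega\in H}u(H-\omega,\omega)-\int u(H,\omega)d\omega\Big)^2\le\int\big(\E u(H,\omega)^2+\cE(u(\cdot,\omega))\big)d\omega;
\end{equation}
see~\cite{Last}.
We also quote the following results.
Write $y\oplus y'=(y+y')/(1+yy')$.

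\begin{theorem}\label{ThmKnown}
\begin{enumerate}
\item With $\Po(cn/d)$ edges of reliability $\lambda$ and $\Po(c'n/d)$ edges of reliability $\lambda'\in(0,1)$, the sequence $n^{-1}\E\ln Z$ converges~\cite{CKPZ}.
\item If $d=2$ and $c\lambda^2>1$, then some estimator $\hat\sigma(H)$ has $|\hat\sigma\cdot\sigma^*|=\Omega(n)$ with probability tending to one~\cite{SKLZ}.
\item If $d=2$, then $\cT$ has at most one symmetric fixed point other than $\delta_0$~\cite{YP}.
\item Let $y_1,\dots,y_k$ have symmetric laws, let $\xi_i=\pm t$ with probability $(1\pm t)/2$, and let all these variables be independent.
Then $\E\ph(t(y_1\oplus\dots\oplus y_k))\le\E\ph(\xi_1y_1\oplus\dots\oplus\xi_ky_k)$ for even convex $\ph$ (the stringy tree lemma~\cite{EKPS,YP}).
\end{enumerate}
\end{theorem}

Part~1 is \cite[Theorem~2.2]{CKPZ}, which is phrased in terms of the mutual information, an explicit linear term minus $\E\ln Z$.
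Its hypotheses are verified there for a single reliability (Theorem~1.4), and they are preserved under mixing the distributions of the weight functions.

Let $T_R$ be the random labeled hypertree of depth $R\ge1$ in which each vertex of depth less than $R$ has $\Po(c)$ edges leading to $d-1$ children each.
Its \emph{leaves} are the vertices of depth $R$.
Given \emph{inputs} $y_v\in[-1,1]$ at the leaves, consider the measure proportional to $\prod(1+\theta\sigma_e)\prod_v(1+y_v\sigma_v)$, and let $M$ be the mean of the sign at the root.
If the inputs are independent with law $\nu$, then $M$ has law $\cT^R\nu$.

For a leaf $v$, replace $y_v$ by $0$, and let $\alpha_v$, $\beta_v$ be the resulting means at the root and at $v$, and $\Gamma_v$ the covariance of these two signs.
Then $|\beta_v|\le\lambda$, because $v$ lies in just one edge, and
\begin{equation}\label{eqMob}
M=\alpha_v+\frac{\Gamma_vy_v}{1+\beta_vy_v}.
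\end{equation}
Let $\kappa_R(\nu)=\E\sum_v\Gamma_v^2$, with the sum over the leaves and inputs of law $\nu$.
This is weakly continuous in $\nu$.

\begin{lemma}\label{LemTree}
We have $\|\cT\nu-\cT\nu'\|\le C\|\nu-\nu'\|$.
Suppose further that $\nu,\nu'$ are symmetric, and let $\nu_t=(1-t)\nu+t\nu'$.
Then $\cT\nu$ is symmetric, and for even $\ph\in C^2$ the derivative of $\cT^R\nu_t(\ph)$ at $t=0$ is $(\nu'-\nu)(\Psi)$, where
$$\Psi(y)=\E\sum_v\sum_{s=\pm1}\frac{1+s\beta_vy}2\,\ph\Big(\alpha_v+\frac{s\Gamma_vy}{1+s\beta_vy}\Big).$$
Moreover, $\|\cT^R\nu-\cT^R\nu'\|\le C\max_t\kappa_R(\nu_t)\,\|\nu-\nu'\|$.
\end{lemma}
\begin{proof}
For the first claim, change the inputs of~\eqref{eqBP} one at a time; all derivatives of fixed order in the inputs are uniformly bounded.

A symmetric input is, in the gauge, an observation of $\sigma_v^*$ with known reliability $|y_v|$.
So $M$ is a posterior mean, and its law is symmetric.
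Without the gauge, the observation at $v$ has outcome $s$ with probability $(1+s\beta_v|y_v|)/2$, given all other data.
Together with~\eqref{eqMob} this yields the formula for the derivative.

The function $\Psi$ is even, and the second derivative of its summand is
\begin{equation}\label{eqPsi}
\tfrac12\,\Gamma_v^2\,\ph''(\cdots)\,(1+s\beta_vy)^{-3}.
\end{equation}
This proves the last claim for even test functions.
These suffice, since a symmetric law gives $\ph$ and $\ph_{\rm even}+x\ph_{\rm odd}$ the same integral.
\qed\end{proof}

Finally, let $B_R(v)$ consist of the edges of $H$ that contain a vertex at distance less than $R$ from $v$.
It converges in distribution to $T_R$.
Its size is dominated by that of $T_R$, so $\E A^{|B_R(v)|}=O(1)$ for all fixed $A$ and $R$.
The \emph{frequency} of a rooted labeled hypertree $T$ is the fraction of $v$ with $B_R(v)\cong T$.
The next fact is standard.

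\begin{lemma}\label{LemFreq}
Any finitely many frequencies have convergent means and, centered and multiplied by $\sqrt n$, converge jointly to a Gaussian vector.
\end{lemma}
\begin{proof}
Let $F$ be $n$ times a linear combination of frequencies.
Obtain $H_s$ by keeping each edge with probability $s$ and adding new edges with intensity $(1-s)d\omega$.
By \cite[Theorem~3.1]{PSTU} and Mehler's formula~\cite{Last}, it suffices that $\int\E|D_\omega F|^3d\omega=O(n)$ and that $n^{-1}\int D_\omega F(H)D_\omega F(H_s)d\omega$ converges in $L^2$ to a constant for each $s$.
Both hold: $D_\omega F$ is determined by the $2R$-neighborhood of $\omega$ and bounded by a multiple of its size, and the neighborhoods in $H\cup H_s$ of two random $d$-sets converge to independent random forests.
\qed\end{proof}

\section{Proof of Theorems~\ref{ThmCLT} and~\ref{ThmLLT}}\label{SecMain}

\subsection{Outline}

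We begin with a law of large numbers that has exponentially small error probabilities.

\begin{proposition}\label{PropConc}
Suppose that $\Phi$ is positive and differentiable at $c$.
There is a symmetric $\pi=\cT\pi$ with
\begin{equation}\label{eqDer}
d\,\Phi'(c)=\sum_{j\ge1}\frac{\lambda^{2j}\pi(x^{2j})^d}{2j(2j-1)}>0
\end{equation}
such that the following holds for every sequence of densities $c_n\to c$.
\begin{enumerate}
\item $\|\pi_n-\pi\|\approx0$.
\item For every $\eta>0$ we have $\E\br{\mathbf 1\{|\rho|>\eta\}}=e^{-\Omega(n)}$.
For some $\gamma>0$ we have $\E\br{\mathbf 1\{\sum_v\sigma_v<\gamma n\}}=e^{-\Omega(n)}$.
\item Without the gauge, there is a $\sigma$-field $\cG$, generated by $H$ and one bit, such that overwhelmingly $\mu(\,\cdot\mid\sigma\cdot\sigma^*>0)$ is within $e^{-\Omega(n)}$ in total variation of the law of $\sigma^*$ given $\cG$.
Up to the same error, $(\sigma_e)_e$ has the same law under this measure as under $\mu$.
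\end{enumerate}
\end{proposition}

\emph{In the rest of this section, $c$ is as in Theorem~\ref{ThmCLT}.}

\begin{proposition}\label{PropStab}
The function $\Phi$ is positive and differentiable at $c$, and $\kappa_R=\kappa_R(\pi)$ satisfies $\sum_R\kappa_R<\infty$.
\end{proposition}

The next step transfers this decay from the tree to the finite hypergraph.

\begin{proposition}\label{PropCorr}
We have $\chi=O(1)$ and $\E\br{|\rho|^3}=o(1/n)$.
For each $R$,
\begin{equation}\label{eqFar}
\limsup_{n\to\infty}\ \E\sum_{u:\,\mathrm{dist}(1,u)>R}Q_{1u}^2\le C\kappa_R.
\end{equation}
Furthermore, $\E|\br{\delta_S}|\le C^{|S|}o(n^{-1/2})$ uniformly over all $S\subset V$ with $|S|\ge2$.
\end{proposition}

\begin{corollary}\label{CorEq}
The supremum of $|n\pi_n(\ph)-n\cT\pi_n(\ph)-X(\ph)|$ over all $\ph$ with $|\ph|,|\ph'|\le1$ has expectation $o(\sqrt n)$.
\end{corollary}

\begin{proposition}\label{PropX}
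Uniformly over $\ph\in C^1$ we have $\E X(\ph)^2\le Cn\max|\ph'|^2$.
For each such $\ph$, the variable $X(\ph)/\sqrt n$ converges to a centered normal law.
Its variance is positive if $\ph$ is analytic on $[-1,1]$ and not constant.
\end{proposition}

\subsection{Proof of Theorem~\ref{ThmCLT}}

A test function in the definition of $\|\cdot\|$ extends to a function of period $4$ with bounded $C^2$ norm.
Hence, by Parseval's identity,
\begin{equation}\label{eqFourier}
\|\nu\|^2\le C\sum_{k\in\mathbb Z}\frac{|\nu(e_k)|^2}{1+k^4},
\end{equation}
where the $e_k$ are the Fourier modes of period $4$.
Applying this to $X$ and using Proposition~\ref{PropX} and Corollary~\ref{CorEq}, we get $\|\pi_n-\cT\pi_n\|=O_\pr(n^{-1/2})$.

For odd $f$ let $W_f=\sum_v(1-m_v)f(m_v)$.
Without the gauge this reads $\sum_v(\sigma_v^*-\tilde m_v)f(\tilde m_v)$, where $\tilde m_v=\sigma_v^*m_v$ is exponentially close to $\E[\sigma_v^*\mid\cG]$.
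Conditioning on $\cG$, we find for $|f|\le1$ that
\begin{equation}\label{eqW}
\E W_f^2=\E\sum_{u,v}f(m_u)Q_{uv}f(m_v)+O\big((1+\max|f'|^2)e^{-\Omega(n)}\big).
\end{equation}
By Proposition~\ref{PropCorr}, $\E\sum_{u,v}|Q_{uv}|=o(n^{3/2})$.
Let $\tilde\pi_n$ be the symmetric measure under which $|x|$ has the same law as under $\pi_n$.
Then $(\pi_n-\tilde\pi_n)(\ph)=W_{\ph_{\rm odd}}/n$, so~\eqref{eqFourier} gives $\|\pi_n-\tilde\pi_n\|=o_\pr(n^{-1/4})$.

Since $\cT$ is Lipschitz, it follows that $\|\tilde\pi_n-\cT^R\tilde\pi_n\|=o_\pr(n^{-1/4})$ for fixed $R$.
Also, by Lemma~\ref{LemTree} and Proposition~\ref{PropConc},
$$\|\cT^R\tilde\pi_n-\pi\|\le(C\kappa_R+o_\pr(1))\|\tilde\pi_n-\pi\|.$$
Choosing $R$ with $C\kappa_R<1/2$, we conclude that $\Delta=\pi_n-\pi$ satisfies $\|\Delta\|=o_\pr(n^{-1/4})$.

We can now linearize.
With independent $y_0,y_1,\dots$ of law $\pi$ and a label $\theta$, let
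$$\cL\psi(y)=c(d-1)\,\E\,\psi\big(y_0\oplus(\theta y_1\cdots y_{d-2}\,y)\big).$$
For $\psi\in C^4$, expand $\cT(\pi+t\Delta)(\psi)$ in $t$.
The first derivative at $0$ is $\Delta(\cL\psi)$.
The second derivative is a sum over pairs of inputs in~\eqref{eqBP}, each of which contributes $O(\|\Delta\|^2)$.
Thus Corollary~\ref{CorEq} yields
\begin{equation}\label{eqLin}
n\Delta(\psi-\cL\psi)=X(\psi)+o_\pr(\sqrt n).
\end{equation}

Let $\mathcal A$ be the space of functions that are continuous on the closed unit disc, analytic inside and real on $[-1,1]$, with the supremum norm.
For real $|y_0|<1$, the map $w\mapsto y_0\oplus w$ preserves the disc.
So for $\psi\in\mathcal A$ the function $\cL\psi$ is analytic and bounded by $c(d-1)\max|\psi|$ on the disc of radius $1/\lambda$.
By Montel's theorem, $\cL$ is compact on $\mathcal A$ modulo constants.

If $\psi-\cL\psi$ is constant, then $\psi$ is analytic on the larger disc, and~\eqref{eqLin} gives $X(\psi)=o_\pr(\sqrt n)$.
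By Proposition~\ref{PropX}, $\psi$ is constant.
Hence $1-\cL$ is injective modulo constants, and by the Fredholm alternative it is onto.
Given $\ph$, choose $\psi$ such that $\psi-\cL\psi-\ph$ is constant.
Then $\psi$ is analytic on the larger disc and not constant, and $n\Delta(\ph)=X(\psi)+o_\pr(\sqrt n)$.
Proposition~\ref{PropX} completes the proof for the Poisson model.

Up to total variation distance $o(1)$, $H_d(n,p)$ is the Poisson model conditioned on having no repeated edge, an event of probability $\Omega(1)$.
Approximations in probability survive this conditioning.
Section~\ref{SecNormal} approximates $X(\psi)/n$ to within $\eta/\sqrt n$ by a polynomial in frequencies, for any $\eta>0$.
The two models can also be coupled so that their frequencies differ by $O_\pr(1/n)$.
So the same limit law holds for $H_d(n,p)$.
\qed

\subsection{Proof of Theorem~\ref{ThmLLT}}

Given the $m_v$, the variable $K$ is a sum of independent Bernoulli variables, with mean $(n+\cN)/2$ and variance $b^2=\sum_v(1-m_v^2)/4$.
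By symmetry $\pi(x^2)=q$, and $q<1$ since $\pi(\{0\})\ge e^{-c}$.
Thus $b^2/n\approx(1-q)/4>0$.
The point probabilities of such a sum are within $O(b^{-2})$ of the matching normal density (see~\cite{Pit}).
Now average over $\cN$, using Theorem~\ref{ThmCLT}.
The convergence is uniform in $k$, because the translates of $g$ are bounded and equicontinuous.
\qed

\section{Concentration of the Posterior}\label{SecConc}

\emph{In this section we prove Proposition~\ref{PropConc} and keep its assumptions. We do not use the gauge before Section~\ref{SecCav}.}

\subsection{Predicting a new edge}

Let $z_e$ be the mean of $\sigma_e$ under $\mu$, and let $z^*_e=\sigma^*_e$.
For $0<t\le\lambda$ define
$$\ell_t(y,z)=\avg_e\sum_{s=\pm1}\frac{1+stz_e}2\ln(1+sty_e).$$
This is affine in $z$, concave in $y$, and maximal at $y=z$.
For a new edge $(e,\theta)$ of reliability $t$, the mean of $\ln(1+\theta y_e)$ given $\sigma^*$ is $\ell_t(y,z^*)$.
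Adding this edge increases $\ln Z$ by $\ln(1+\theta z_e)$.

\begin{lemma}\label{LemPredict}
There are constants $h_t$, with $h_\lambda=d\,\Phi'(c)>0$, such that $\ell_t(z,z)\approx h_t$.
Moreover, $\avg_e(z^*_e-z_e)w_e\approx0$, uniformly over all $w=w(H)$ with $|w_e|\le1$.
\end{lemma}
\begin{proof}
Let $J_t(k)$ be the mean of $\ell_t(z,z)$ when there are exactly $k$ edges.
The vector $z$ is a martingale in $k$, and both $\ell_t(z,z)$ and $\ell_\lambda(z,z)-\ell_t(z,z)$ are convex in $z$.
So $J_t$ and $J_\lambda-J_t$ are non-decreasing.
Since $J_\lambda$ is the increment of $\E\ln Z$, differentiability of $\Phi$ implies that $J_\lambda(k)$ is arbitrarily close to $h_\lambda$ in the window $|k-cn/d|\le2\eps n$, if $\eps$ is small and $n$ is large.
Hence every $J_t$ is nearly constant there.

Let $b=\lfloor\eps n\rfloor$.
An edge of reliability $t$ is an ordinary edge with additional noise.
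Therefore adding $b$ such edges to $k$ ordinary ones increases $\E\ln Z$ by an amount between $bJ_t(k)$ and $bJ_t(k+b)$.
By Theorem~\ref{ThmKnown}(1), it follows that $J_t(\lfloor cn/d\rfloor)$ has a limit $h_t$.
Given $\eta$, choose $\eps$ so that these increases lie within $\eta b$ of $h_tb$ throughout the window.
The law of $\ln Z$ given $\sigma^*$ does not depend on $\sigma^*$, and each edge affects $\ln Z$ by $O(1)$.
By McDiarmid's inequality, the actual increases are overwhelmingly within $2\eta b$ of $h_tb$.
We may condition on $H$ having $k$ edges, where $|k-cn/d|\le\eps n$.

First, add noise to the last $b$ edges of $H$ to reduce their reliability to $t$, and insert them one by one.
Let $\bar z$ be the average of the $b$ posterior mean vectors seen just before these insertions.
By Azuma's inequality and concavity, overwhelmingly
\begin{equation}\label{eqLow}
\ell_t(\bar z,z^*)\ge h_t-3\eta.
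\end{equation}

Second, let $y=y(H)$ satisfy $\lambda|y_e|\le(1+\lambda)/2$.
Add $b$ new edges $(e_i,\theta_i)$ of reliability $t$, and let $Z'$ be the new normalizer.
Given $H$, their density with respect to uniform edges and labels is $Z'/Z$.
Thus $(Z/Z')\prod_i(1+\theta_iy_{e_i})$ has mean $1$, and overwhelmingly it is at most $e^{\eta b}$.
By Hoeffding's inequality, overwhelmingly
\begin{equation}\label{eqUp}
\ell_t(y,z^*)\le h_t+4\eta.
\end{equation}

Taking conditional expectations given $H$ and the added noise replaces $z^*$ by $z$ in both bounds, at a cost of $o(1)$.
With $y=z$ we obtain $\ell_t(z,z)\approx h_t$.

Finally, take $t=\lambda$ and $y_e=\bar z_e\pm\sqrt\eta\,(1-\lambda^2\bar z_e^2)w_e$.
Taylor's formula gives
$$\ell_\lambda(y,z^*)-\ell_\lambda(\bar z,z^*)=\pm\sqrt\eta\,\lambda^2\avg_e(z_e^*-\bar z_e)w_e+O(\eta).$$
By~\eqref{eqLow} and~\eqref{eqUp}, the average on the right is overwhelmingly $O(\sqrt\eta)$.
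The same then holds with $z$ in place of $z^*$, and we subtract.
\qed\end{proof}

\subsection{From edges to vertices}\label{SecPure}

Write $(\sigma,w)=\sigma\cdot w/n$.
For $w\in[-1,1]^V$ we have $\avg_e\sigma_e\prod_{v\in e}w_v=(\sigma,w)^d+O(1/n)$.
Apply Lemma~\ref{LemPredict} with the worst $w$ for each $H$.
We see that overwhelmingly $H$ has the following property: for \emph{every} $w$, the variable $(\sigma,w)^d$ is within $\eta$ of a constant, outside a set of $\mu$-measure $e^{-\Omega(n)}$.
As $\eta$ is arbitrary, the same holds for $(\sigma,w)^2$, and by polarization for $(\sigma,w)(\sigma,w')$.

Since $\ell_\lambda(z,z)\le\avg_ez_e^2$, the mean of $(\sigma^1,\sigma^2)^d$ under $\mu\otimes\mu$ is overwhelmingly at least $h_\lambda/2$.
So there is $w_0=w_0(H)$ such that $(\sigma,w_0)^d$ has $\mu$-mean at least $h_\lambda/2$.
Let $\cG$ be generated by $H$ and the event $\{(\sigma^*,w_0)>0\}$, and let $\nu$ be the law of $\sigma^*$ given $\cG$.
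For odd $d$, the measure $\nu$ is exponentially close to $\mu$.
For even $d$, the measure $\mu$ is exponentially close to the average of $\nu$ and its reflection.
In both cases $(\sigma,w_0)$ is concentrated under $\nu$ at a value bounded away from $0$.
Dividing by it, we find that every linear statistic $(\sigma,w)$ is concentrated under $\nu$ in the sense above.

Let $a$ be the mean vector of $\nu$.
Then $(a,a)\ge(a,w_0)^2=\Omega(1)$, and for $\sigma\sim\nu$ we have $(\sigma,\sigma^*)\approx(a,\sigma^*)\approx(a,a)$.
This proves part~3 and the second claim of part~2.
The first claim of part~2 follows by taking $w=(\sigma^2-a)/2$.

The function $\ell_t(z,z)=\sum_jt^{2j}\avg_ez_e^{2j}/(2j(2j-1))$ is a power series in $t$ with bounded coefficients.
By Lemma~\ref{LemPredict} and compactness, each coefficient is $\approx$ a constant.
By~\eqref{eqRep} and part~2, $\avg_ez_e^{2j}\approx\pi_n(x^{2j})^d$.
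The linear statistic with $w_v=a_v^{2j-1}$ shows that $\pi_n(x^{2j-1})\approx\pi_n(x^{2j})$.
Hence $\|\pi_n-\pi\|\approx0$ for a symmetric $\pi$, which is determined by the $h_t$ and satisfies~\eqref{eqDer}.
It remains to show that $\pi=\cT\pi$.

\subsection{Removing a ball}\label{SecCav}

We return to the gauge.
Let $B=B_R(1)$, let $I$ be the set of vertices at distance less than $R$ from $1$, and let $\partial$ be the set at distance $R$.
A superscript $\circ$ marks quantities of $H^\circ=H-B$.

Given $B$, the hypergraph $H^\circ$ is distributed as $H$ conditioned on $I$ being isolated.
This multiplies expectations of non-negative variables by at most $C^{|I|}$.
For a fixed shape of $B$ we can do better.
After a random relabeling of $V$, the law of $H^\circ$ has density $(n_0)_{|I|}/\E(n_0)_{|I|}\approx1$ with respect to that of $H$, where $n_0$ counts isolated vertices and $(\cdot)_k$ is the falling factorial.
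Moreover, $\partial$ is then a uniform tuple of distinct vertices outside $I$.

By part~2, the constraint $\sum_v\sigma_v>0$ is far from tight.
So under $\br\cdot^\circ$ the signs in $I$ are uniform and independent of the rest, up to a total variation error of mean $C^{|I|}e^{-\Omega(n)}$.
Such errors are negligible in all estimates below, and we omit them.

Let $D$ and $U$ be the averages over $\sigma_I$ of $\prod_B(1+\theta\sigma_e)$ and of $\sigma_1\prod_B(1+\theta\sigma_e)$.
These are functions of $\sigma_\partial$ with $|U|\le D$ and $C^{-|B|}\le D\le C^{|B|}$.
For $F$ not depending on $\sigma_I$,
\begin{equation}\label{eqCav}
\br F=\br{DF}^\circ/\br D^\circ,\qquad\br{\sigma_1F}=\br{UF}^\circ/\br D^\circ.
\end{equation}
A function of $\sigma_\partial$ can be expanded in the monomials $\delta^\circ_S$, $S\subset\partial$.
It follows that the joint law of the signs of $B$ differs from the measure on $B$ with inputs $y_v=m_v^\circ$, $v\in\partial$, by at most
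\begin{equation}\label{eqErr}
C^{|B|}\sum_{S\subset\partial,\,|S|\ge2}|\br{\delta^\circ_S}^\circ|.
\end{equation}
By~\eqref{eqRep} and part~2 this tends to $0$ in probability.
Thus \emph{$B$ and the law of its signs converge to $T_R$ with independent inputs of law $\pi$}.
The same holds jointly for the hypergraphs obtained by deleting an edge of $B$.
Taking $R=1$ gives $\pi=\cT\pi$.
\qed

\section{Decay of Correlations}

\subsection{Proof of Proposition~\ref{PropStab}}

\emph{Regular $c$.}
Let $\Phi_n(c)=n^{-1}\E\ln Z$.
By~\eqref{eqAdd} and the strong convexity of $\ell_\lambda(z,z)$,
$$J_\lambda(k+1)-J_\lambda(k)\ge\tfrac18\lambda^4\,\E\avg_{e,f}\Cov_\mu(\sigma_e,\sigma_f)^2.$$
Averaging over the Poisson number of edges gives $n\E\avg_{e,f}\Cov_\mu(\sigma_e,\sigma_f)^2\le C\Phi_n''$.
Regularity and convexity imply that $\limsup_n(\Phi_n'(c+\eps)-\Phi_n'(c))=O(\eps)$.
By the mean value theorem there are densities $c_n\to c$ with $\Phi_n''(c_n)=O(1)$.

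At these densities, consider only the pairs $e=e'\cup\{u\}$, $f=f'\cup\{v\}$ with $1\le\mathrm{dist}(u,v)\le R$.
Each pair $(e,f)$ arises at most $d^2$ times.
By~\eqref{eqRep} and Proposition~\ref{PropConc}, for random $e',f'$ the covariance equals $Q_{uv}\prod_{w\in e'\cup f'}m_w+o_\pr(1)$.
Hence
$$\pi(x^2)^{2d-2}\,\E\sum_{v:\,1\le\mathrm{dist}(1,v)\le R}Q_{1v}^2\le C+o(1).$$
On $T_j$, the covariance between the root and a leaf $v$ equals $\Gamma_v$ if $y_v=0$.
This event has probability at least $e^{-c}$, independently of $\Gamma_v$.
By Section~\ref{SecCav}, we get $\sum_{j\le R}\kappa_j\le C$ for all $R$.

\medskip\noindent
\emph{The case $d=2$, $c>\lambda^{-2}$.}
For the estimator in Theorem~\ref{ThmKnown}(2) we have $\E\avg_e\hat\sigma_ez_e=\Omega(1)$.
So $\Phi_n'=\Omega(1)$ at all densities above $\lambda^{-2}$, and $\Phi(c)>0$.
Let $c'\to c$ from either side through points of differentiability.
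Every weak limit of the fixed points given by Proposition~\ref{PropConc} is a symmetric fixed point at $c$, and it differs from $\delta_0$ by~\eqref{eqDer}.
By Theorem~\ref{ThmKnown}(3) and~\eqref{eqDer}, the one-sided derivatives of $\Phi$ at $c$ agree.

Let $\pi^t$ be the law of $\xi y$, with $y\sim\pi$ and $\xi$ as in Theorem~\ref{ThmKnown}(4).
For even $\ph$ put
$$\Lambda(\ph)=\pi(x\ph')=\tfrac{d}{dt}\pi^t(\ph)\big|_{t=1},\qquad G(\ph)=\Lambda(\ph)-\tfrac d{dt}\cT\pi^t(\ph)\big|_{t=1}.$$
Write $\pi=\cT\pi$ in the first term and split according to the degree $k$ of the root.
Theorem~\ref{ThmKnown}(4) holds with equality at $t=1$, so each $k$ makes a non-negative contribution to $G(\ph)$ if $\ph$ is convex.

If $y_1,y_2$ are symmetric with $y_1^2=a$ and $y_2^2=b$, then $\E(y_1\oplus y_2)^2=(a+b-2ab)/(1-ab)$.
Differentiating, we find that the contribution of $k=2$ to $G(x^2)$ is a positive multiple of
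$$\E\,\frac{ab(1-a)(1-b)}{(1-ab)^2}.$$
Here $a,b$ are independent copies of $\lambda^2y^2$, so $G(x^2)>0$.

Let $\Psi_R$ be the function of Lemma~\ref{LemTree} for $\nu=\pi$ and $\ph=x^2$.
By~\eqref{eqPsi}, $\Psi_R-\kappa_Rx^2/8$ is even and convex.
Differentiating $\cT^{R+1}\pi^t(x^2)=\cT^R(\cT\pi^t)(x^2)$ at $t=1$ gives
$$\Lambda(\Psi_R)-\Lambda(\Psi_{R+1})=G(\Psi_R)\ge\kappa_RG(x^2)/8.$$
Since $\Lambda(\Psi_R)\ge0$, summing over $R$ shows that $\sum_R\kappa_R<\infty$.
\qed

\subsection{Proof of Proposition~\ref{PropCorr}}

We first show that $Q$ cannot be dominated by a direction that is a function of the marginals.
Write $g(m)=(g(m_v))_v$.

\begin{lemma}\label{LemStein}
For every polynomial $g$ we have $\E|Qg(m)|^2=o(n^2(1+\chi))$.
\end{lemma}
\begin{proof}
Drop the gauge, and apply~\eqref{eqSk} conditionally on $\sigma^*$ to
$$u(H,(e,\theta))=\theta z_e^{2j-1}(1-\lambda^2z_e^2)/(1+\theta z_e).$$
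The sum in~\eqref{eqSk} is a function of $H$.
The integral is $(cn/d)\lambda^2\avg_e(z_e^*-z_e)z_e^{2j-1}$, which has mean zero given $H$.
So the second moment of the integral is at most the right side of~\eqref{eqSk}.
By~\eqref{eqAdd}, this is $O(n+n^2\E\avg_{e,f}\Cov_\mu(\sigma_e,\sigma_f)^2)$.
Substituting $\sigma_v=m_v+\delta_v$ and using~\eqref{eqRep}, we see that it is $O(n(1+\chi))$.

In the gauge, \eqref{eqRep} also gives $\E\avg_e(z_e-\prod_{v\in e}m_v)^2=O((1+\chi)/n)$.
Hence
$$\E\big(\pi_n(x^{2j-1})^d-\pi_n(x^{2j})^d\big)^2=O((1+\chi)/n).$$
Both moments are $\approx\pi(x^{2j})>0$, so we may remove the $d$th powers.
Thus $\E W_f^2=O(n(1+\chi))$ for every odd polynomial $f$.

The matrix $Q$ is positive semidefinite, and its operator norm satisfies $\|Q\|/n\le\br{\rho^2}^{1/2}\approx0$.
Since $|Qf(m)|^2\le\|Q\|\,f(m)^TQf(m)$, the claim for odd polynomials follows from~\eqref{eqW}.

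Every polynomial is an odd one plus $(1-x)h(x)$ with $h$ even.
Without the gauge, the vector $(1-m)h(m)$ becomes $(\sigma^*-\tilde m)h(\tilde m)$.
Conditioning on $\cG$ gives $\E|Q((1-m)h(m))|^2\le C\,\E(\|Q\|\tr Q^2)+o(1)$, which is $o(n^2(1+\chi))$.
\qed\end{proof}

Fix $R$, use the notation of Section~\ref{SecCav}, and let $Y=\sum_{u\notin I\cup\partial}Q_{1u}^2$.
We claim that
\begin{equation}\label{eqClose}
\E Y\le(C\kappa_R+o(1))(1+\chi).
\end{equation}
Expand $(U-m_1D)/\br D^\circ=\sum_{S\subset\partial}F_S\delta_S^\circ$, where $|F_S|\le C^{|B|}$.
By~\eqref{eqCav}, for $u\notin I\cup\partial$,
$$Q_{1u}=\sum_{S\ne\emptyset}F_S\br{\delta_S^\circ\delta_u^\circ}^\circ.$$
So~\eqref{eqRep} gives $\E[Y\mid B]\le C^{|B|}(1+\chi)$.
Since $C^{|B|}$ is uniformly integrable, it suffices to treat each fixed hypertree $B$.
By Section~\ref{SecCav}, at the cost of a factor $2$ and an additive $o(1)$, we may then replace $H^\circ$ by $H$, take the vertices of $\partial$ independent and uniform, and sum over all $u$.
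We do so and drop the superscript.

A term with $|S|\ge2$ has expected sum of squares $O(n\E\br{|\rho|^3})$.
This is $o(1+\chi)$ by Proposition~\ref{PropConc}(2).

For $S=\{v\}$, the coefficient differs by at most~\eqref{eqErr} from its value for independent signs.
By~\eqref{eqMob}, that value is
$$F_v=\partial M/\partial y_v=\Gamma_v/(1+\beta_vy_v)^2,$$
evaluated at the inputs $y_w=m_w$.
Each set in~\eqref{eqErr} contains a vertex other than $v$.
Averaging over that vertex with~\eqref{eqRep}, we see that replacing the coefficient by $F_v$ makes an error with expected sum of squares $O(\E[\br{|\rho|}\tr Q^2/n])=o(1+\chi)$.

What remains is the mean of $\sum_{v,w\in\partial}F_vF_w(Q^2)_{vw}$.
In a diagonal term, $F_v^2\le C\Gamma_v^2$, and $\Gamma_v$ depends only on the other inputs, whose law $\pi_n$ is overwhelmingly close to $\pi$.
Averaged over $B$, these terms contribute at most $(C\kappa_R+o(1))(1+\chi)$.
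In an off-diagonal term, approximate $F_vF_w$ uniformly to within $\eta$ by a polynomial in the inputs.
The error contributes at most $\eta\chi$, because $2|(Q^2)_{vw}|\le(Q^2)_{vv}+(Q^2)_{ww}$.
Each monomial averages to a bounded multiple of $n^{-2}Qg_1(m)\cdot Qg_2(m)$ with polynomials $g_1,g_2$, and so contributes $o(1+\chi)$ by Lemma~\ref{LemStein}.
This proves~\eqref{eqClose}.

Now $\chi\le\E|I\cup\partial|+\E Y$.
Choosing $R$ with $C\kappa_R<1/2$, we get $\chi=O(1)$.
Then~\eqref{eqFar} and $\E\br{|\rho|^3}=o(1/n)$ follow.
The latter and~\eqref{eqRep} give the bound on $\E|\br{\delta_S}|$ for $|S|\ge3$.
For $|S|=2$, the Cauchy--Schwarz inequality and~\eqref{eqFar} give $\limsup_n\sqrt n\,\E|Q_{12}|\le\sqrt{C\kappa_R}$ for every $R$.
\qed

\subsection{Proof of Corollary~\ref{CorEq}}

Take $R=1$, so that $H^\circ=H-1$.
Given $H^\circ$, vertex $1$ has $\Po(c)$ uniformly random edges.
Treating its neighbors as independent uniform vertices costs $O(1/n)$.
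By~\eqref{eqErr} and Proposition~\ref{PropCorr},
$$\E\sup_\ph\big|\E[\ph(m_1)\mid H^\circ]-\cT\pi_n^\circ(\ph)\big|=o(n^{-1/2}).$$
By~\eqref{eqCav}, for $u\notin I\cup\partial$ we have $|m_u-m_u^\circ|\le C^{|B|}\sum_{\emptyset\ne S\subset\partial}|\br{\delta^\circ_S\delta^\circ_u}^\circ|$.
Hence $\E\avg_u|m_u-m_u^\circ|=o(n^{-1/2})$.
As~\eqref{eqBP} is Lipschitz in each input, we may replace $\pi_n^\circ$ by $\pi_n$.
Summing over the $n$ vertices proves the claim.
\qed

\section{Normality of the Cavity Sums}\label{SecNormal}

\emph{In this section we prove Proposition~\ref{PropX}.}

\subsection{The variance bound}

Let $f_v$ be an isomorphism invariant function of $H$ rooted at $v$.
Put $P_vf=f-\E[f\mid H-v]$ and $X[f]=\sum_vP_vf_v$.
The $P_v$ are commuting orthogonal projections, so
$$\E(P_uf_u)(P_vf_v)=\E(P_uP_vf_u)(P_uP_vf_v)\le\|P_vf_u\|_2\,\|P_uf_v\|_2.$$
The Poincar\'e inequality for the edges at $u$ then gives
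\begin{equation}\label{eqVar}
\E X[f]^2\le n\sum_u\|P_uf_1\|_2^2\le dn\,\cE(f_1).
\end{equation}
By~\eqref{eqAdd}, $|D_\omega m_1|\le C\sum_{\emptyset\ne S\subset e}|\br{\delta_1\delta_S}|$ for $\omega=(e,\theta)$.
The sets with $|S|\ge2$ contribute $O(n\E\br{|\rho|^3})=o(1)$ to $\cE(m_1)$, and the singletons contribute $O(\chi)$.
This proves the first claim of the proposition.
By~\eqref{eqFar}, it also shows that the edges $\omega$ at distance more than $R$ from $1$ contribute at most $C\kappa_R+o(1)$ to $\cE(m_1)$.

\subsection{Local approximation}

Let $f_v=\ph(m_v)$.
If $B_R(v)$ is a hypertree, let $f^R_v$ be the mean of $\ph(M)$ on this tree with independent inputs of law $\pi$.
Otherwise let $f_v^R=0$.
We claim that
\begin{equation}\label{eqLocal}
\lim_{R\to\infty}\limsup_{n\to\infty}\cE(f_1-f_1^R)=0.
\end{equation}
Edges at distance more than $R$ do not affect $f^R_1$, and we have just bounded their effect on $f_1$.
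By the Mecke formula, the other edges contribute the expected sum, over $\omega\in B_{R+1}(1)$, of the squared change in $f_1-f_1^R$ when $\omega$ is deleted.
By Section~\ref{SecCav}, this converges to the corresponding sum on $T_{R+1}$, where $f^R=\E[\ph(M)\mid T_R]$.

Consider the edges that hang from depth $j$.
For $j\ge1$, deleting such an edge below $v$ changes $M$ by at most $C|\Gamma_v|$, by~\eqref{eqMob} on $T_j$.
The change in $f^R$ is a conditional expectation of the change in $\ph(M)$ if $j<R$, and is zero if $j=R$.
So depth $j$ contributes at most $C\kappa_j$, uniformly in $R$.
On the other hand, the Efron--Stein inequality for the inputs gives $\E(\ph(M)-f^R)^2\le C\kappa_R$.
Hence, by the Mecke formula and the Cauchy--Schwarz inequality, the contribution of each fixed $j\ge0$ tends to $0$ as $R\to\infty$.
Since $\sum_j\kappa_j<\infty$, this proves~\eqref{eqLocal}.

Next let $f_v^{R,L}=f_v^R\mathbf 1\{|B_R(v)|\le L\}$.
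By the Mecke formula,
$$\cE(f_1^R-f_1^{R,L})\le C\,\E\big[|B_R(1)|\,\mathbf 1\{|B_R(1)|>L\}\big],$$
which tends to $0$ as $L\to\infty$, uniformly in $n$.

The function $f^{R,L}_v$ is a finite linear combination of indicators of events $B_R(v)\cong T$.
Given $H-v$, the probability of such an event is a constant times a product of frequencies of depth $R-1$, one for each neighbor of the root of $T$.
The error, which comes from overlapping neighborhoods and from deleting $v$, has mean absolute value $O(1/n)$.
So $X[f^{R,L}]$ is $n$ times a fixed polynomial in finitely many frequencies, plus $O_\pr(1)$.
By Lemma~\ref{LemFreq} and Taylor's formula, $X[f^{R,L}]/\sqrt n$ has a normal limit.
No shift is needed, since the mean is $0$ and the second moment is bounded.
By~\eqref{eqVar} and~\eqref{eqLocal}, these variables approximate $X(\ph)/\sqrt n$ arbitrarily well in $L^2$ as $n\to\infty$.
Hence $X(\ph)/\sqrt n$ also has a centered normal limit.

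\subsection{Positivity of the variance}

Suppose that $\ph$ is analytic on $[-1,1]$, that $\pi(\ph)=0$, and that $X=X(\ph)=o_\pr(\sqrt n)$.
We must show that $\ph=0$.

Let $T$ be a finite labeled hypertree on a subset of $V$.
Give \emph{every} vertex of $T$ an independent input of law $\pi$, let $M_v$ be the resulting mean at $v$, and set $\Xi(T)=\sum_v\E\ph(M_v)$.
Let $N_T$ count the copies of $T$ in $H$.
The usual moment calculation gives $\E N_T=\Theta(n)$ and $\E(N_T-\E N_T)^4=O(n^2)$.
Since $X/\sqrt n$ is bounded in $L^2$, it tends to $0$ in $L^{4/3}$.
By the Mecke formula and H\"older's inequality,
$$\E X(H+T)=\Cov(X,N_T)/\E N_T\to0.$$
The summands of $X(H+T)$ with $v\notin T$ have mean exactly zero.
For $v\in T$, \eqref{eqRep} and Proposition~\ref{PropConc} show that the mean tends to $\E\ph(M_v)-\pi(\ph)$.
Thus $\Xi(T)=0$ for all $T$.

This remains true if the inputs at some vertices are set to $1$.
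Indeed, attach $k$ new pendant edges with label $+\lambda$ at a vertex $w$, obtaining $T^{(k)}$.
They add to $\artanh y_w$ a sum of $k$ independent bounded variables, each of mean
$$\sum_{j\ge1}\frac{\lambda^{2j-1}\pi(x^{2j-1})^{d-1}}{2j-1}>0.$$
Also $|\artanh y_w|$ is dominated by $\Po(c)\artanh\lambda$, and so has all exponential moments.
Therefore the total input at $w$ is $1$ up to an error of mean $e^{-\Omega(k)}$, even if one of the new edges is left out.
It follows that $\Xi(T^{(k)})=ka+\Xi(T\text{ with }y_w=1)+o(1)$ for a constant $a$.
The left side vanishes for all $k$, so $a=0$ and $\Xi(T\text{ with }y_w=1)=0$.
We can repeat this for further vertices.

A single vertex with input $1$ gives $\ph(1)=0$.
A star of $k$ edges with label $+\lambda$, with input $1$ everywhere except at the center, then gives
\begin{equation}\label{eqStar}
\E\,\ph(\tanh(\artanh y+k\artanh\lambda))=0\qquad(y\sim\pi,\ k\ge0).
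\end{equation}
If $\ph\ne0$, then $\ph$ has a zero of finite order $j$ at $1$.
So for some $a\ne0$ we have $\ph(\tanh u)=ae^{-2ju}+O(e^{-2(j+1)u})$, uniformly over all real $u$.
As $k\to\infty$, the left side of~\eqref{eqStar} is then asymptotic to $a\,e^{-2jk\artanh\lambda}\,\E e^{-2j\artanh y}\ne0$, a contradiction.
\qed

\section{Conclusion}

The limit theorems for the giant component persist under noise, although the noisy giant is not defined by an exploration process.
The proof also shows that the spin glass susceptibility $\chi$ stays bounded at the densities considered.

For graphs our results cover the whole supercritical phase.
For $d\ge3$ we have not shown that every $c>c_*$ is regular, so a null set of densities is left open.
We have also not treated the discontinuous test function $\mathbf 1\{x>0\}$, which corresponds to rounding each marginal to its likelier sign.
Finally, it would be interesting to extend the argument to larger alphabets, and to the stochastic block model, in which the positions of the edges carry the information.

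\begin{thebibliography}{99}

\bibitem{AM} Abbe, E., Montanari, A.: Conditional random fields, planted constraint satisfaction, and entropy concentration. Theory of Computing {\bf 11} (2015) 413--443

\bibitem{AB} Aldous, D., Bandyopadhyay, A.: A survey of max-type recursive distributional equations. Ann. Appl. Probab. {\bf 15} (2005) 1047--1110

\bibitem{BP} Barbier, J., Panchenko, D.: Strong replica symmetry in high-dimensional optimal Bayesian inference. arXiv:2005.03115

\bibitem{BCK} Behrisch, M., Coja-Oghlan, A., Kang, M.: The order of the giant component of random hypergraphs. Random Structures and Algorithms {\bf 36} (2010) 149--184

\bibitem{BZ} Bellec, P.C., Zhang, C.-H.: Second-order Stein: SURE for SURE and other applications in high-dimensional inference. Ann. Statist. {\bf 49} (2021) 1864--1903

\bibitem{BR} Bollob\'as, B., Riordan, O.: Asymptotic normality of the size of the giant component in a random hypergraph. Random Structures and Algorithms {\bf 41} (2012) 441--450

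\bibitem{CCG} Cesa-Bianchi, N., Conconi, A., Gentile, C.: On the generalization ability of on-line learning algorithms. IEEE Trans. Inform. Theory {\bf 50} (2004) 2050--2057

\bibitem{CCKS} Coja-Oghlan, A., Cooley, O., Kang, M., Skubch, K.: Core forging and local limit theorems for the $k$-core of random graphs. J. Combin. Theory Ser. B {\bf 137} (2019) 178--231

\bibitem{CKRZZ} Coja-Oghlan, A., Kaaser, D., Rolvien, M., Zakharov, P., Zampetakis, K.: Fluctuations of the Ising free energy on Erd\H os--R\'enyi graphs. arXiv:2601.08590

\bibitem{CKPZ} Coja-Oghlan, A., Krzakala, F., Perkins, W., Zdeborov\'a, L.: Information-theoretic thresholds from the cavity method. Adv. Math. {\bf 333} (2018) 694--795. arXiv:1611.00814

\bibitem{EKPS} Evans, W., Kenyon, C., Peres, Y., Schulman, L.J.: Broadcasting on trees and the Ising model. Ann. Appl. Probab. {\bf 10} (2000) 410--433

\bibitem{GT} Guerra, F., Toninelli, F.L.: The high temperature region of the Viana--Bray diluted spin glass model. J. Stat. Phys. {\bf 115} (2004) 531--555

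\bibitem{JL} Janson, S., Luczak, M.J.: Asymptotic normality of the $k$-core in random graphs. Ann. Appl. Probab. {\bf 18} (2008) 1085--1137

\bibitem{Last} Last, G.: Stochastic analysis for Poisson processes. In: Peccati, G., Reitzner, M. (eds.): Stochastic Analysis for Poisson Point Processes. Springer (2016) 1--36

\bibitem{Mon} Montanari, A.: Estimating random variables from random sparse observations. Eur. Trans. Telecomm. {\bf 19} (2008) 385--403

\bibitem{PSTU} Peccati, G., Sol\'e, J.L., Taqqu, M.S., Utzet, F.: Stein's method and normal approximation of Poisson functionals. Ann. Probab. {\bf 38} (2010) 443--478

\bibitem{Pit} Pitman, J.: Probabilistic bounds on the coefficients of polynomials with only real zeros. J. Combin. Theory Ser. A {\bf 77} (1997) 279--303

\bibitem{PP} Pittel, B., Poole, D.: Asymptotic distribution of the numbers of vertices and arcs of the giant strong component in sparse random digraphs. Random Structures and Algorithms {\bf 49} (2016) 3--64

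\bibitem{SKLZ} Saade, A., Krzakala, F., Lelarge, M., Zdeborov\'a, L.: Spectral detection in the censored block model. Proc. IEEE International Symposium on Information Theory (2015)

\bibitem{Ste} Stepanov, V.E.: On the probability of connectedness of a random graph $\mathcal G_m(t)$. Theory Probab. Appl. {\bf 15} (1970) 55--67

\bibitem{Tal} Talagrand, M.: Mean Field Models for Spin Glasses, Volume I. Springer (2011)

\bibitem{YP} Yu, Q., Polyanskiy, Y.: Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242

\end{thebibliography}
\end{document}
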